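\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dist}{dist}

\title{A single-scale planebrush and Fourier restriction in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borges, Chan, Chen, Liu, Xi and Zhan proved the restriction estimate for positively curved hypersurfaces in $\R^4$ for $p>2+\frac{200}{251}$, using the two-scale planebrush machinery of Katz and Zahl. We replace that machinery by one elementary lemma on sorting lines, applied twice at a single scale. The simpler proof gives the larger range $p>2+\frac{112}{141}$.
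\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be a $C^2$ function with positive definite Hessian on the closed unit ball $B^3\subset\R^3$, and let
\[
Ef(x,t)=\int_{B^3}e^{2\pi i(x\cdot\xi+t\psi(\xi))}f(\xi)\,d\xi .
\]

\begin{theorem}\label{main}
If $p>2+\frac{112}{141}=2.7943\ldots$, then $\|Ef\|_{L^p(\R^4)}\le C_{p,\psi}\|f\|_{L^p(B^3)}$.
\end{theorem}

\subsection*{Earlier results}
The conjectured range is $p>8/3$. Guth \cite{G} obtained $p>14/5$, with small improvements by Demeter \cite{D} and Hickman--Rogers \cite{HR}. The main theorem of Borges, Chan, Chen, Liu, Xi and Zhan \cite[Theorem 1.1]{B} is the range $p>2+\frac{200}{251}=2.7968\ldots$. Moreira \cite{M} reached $p>2+\frac{356}{447}=2.7964\ldots$ in the same decoupling--incidence framework. Theorem \ref{main} contains both ranges.

OpenAI \cite{OAI} has recently announced a proof of the local smoothing conjecture in all dimensions, which yields $p>8/3$ for the paraboloid; see \cite[\S1.1]{XW1} and the exposition \cite{XW2}. We therefore claim no record exponent. We use nothing from that work and make no detailed comparison with it. Our aim is a short proof of the main theorem of \cite{B}, for every $\psi$ as above. We do not treat the Kakeya maximal and Bochner--Riesz estimates that also appear in \cite{B}.

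\subsection*{What is new}
We quote four general theorems, all of which also underlie \cite{B}: the planar two-ends Furstenberg inequality, the trilinear Kakeya inequality, refined decoupling, and $\varepsilon$-removal (Theorems \ref{A}--\ref{D}). Everything else is proved here.

The obstacle to passing $14/5$ with these tools is the \emph{flat} case, in which the tubes through a typical point lie within a small angle $\rho$ of a $2$-plane, so that the trilinear inequality degenerates. For this case \cite{B} imports three results of Katz and Zahl \cite{KZ}: a reduction to robust transversality, a decomposition into $\rho$-tubes with eleven properties, and a planebrush estimate for $\rho$-tubes with several planes through each point. These are combined, in three interpolations, with the trilinear inequality and with the four-dimensional hairbrush estimate of \cite{WW,GWX} at the scales $\rho$ and $\delta/\rho$.

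Our observation is that the planebrush can be run directly on the $\delta$-tubes, around a plane of thickness $\rho$. Then no $\rho$-tubes and no rescaling are needed, and tubes nearly tangent to the plane need no separate treatment.

Here is the idea, for $\delta^{-3}$ fully shaded tubes of multiplicity $\mu=u/\delta$. The hairbrush count gives a point $z$ such that a fraction $u^2$ of all tubes meet a tube through $z$. In the flat case they all meet the $\rho$-neighbourhood of one plane. Sort them by the hyperplane they span with that plane. Different classes are essentially disjoint. Each class uses at most a fraction $\rho$ of all directions, so the same hairbrush count bounds its multiplicity by $\rho^{1/2}/\delta$. Hence $u^2\cdot u\le\rho^{1/2}$, that is, $\mu\le\rho^{1/6}\delta^{-1}$. In the non-flat case the trilinear inequality gives $\mu\le\rho^{-1}\delta^{-3/4}$. The two bounds balance at $\delta^{-27/28}$. The precise result is Theorem \ref{inc}.

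The hairbrush is due to Wolff \cite{W}, and its combination with Theorem \ref{A} to Wang and Wu \cite{WW}. The flat/non-flat dichotomy comes from Guth and Zahl \cite{GZ}, and sorting by hyperplanes from Katz and Zahl \cite{KZ}. Section \ref{fourier} is a compact version of the reduction in \cite{WW}.

\section{The incidence theorem and its two inputs}

Fix $0<\gamma<\eta<1/100$ and $C_0\ge1$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on these numbers and on $\psi$, and $\delta>0$ is small in terms of them. Put
\[
K=\delta^{-\eta}.
\]
We write $A\lessapprox B$ if $A\lesssim K^CB$ with an absolute constant $C$. In particular $C$ does not depend on $\eta$ or $\gamma$. For finite sets, $|\cdot|$ denotes cardinality.

A \emph{line} in $\R^n=\R^{n-1}\times\R$ is the graph of a map $\ell(t)=\ell(0)+tv_\ell$, $0\le t\le1$, with $|\ell(0)|,|v_\ell|\le C_0$. We call $v_\ell$ the \emph{slope} and $t$ the \emph{time}. A \emph{configuration} $(L,Y)$ is a nonempty set $L$ of lines with $\delta$-separated slopes, together with sets
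\[
Y(\ell)\subset\{(x,t)\in\delta\Z^n:\ 0\le t\le1,\ |x-\ell(t)|\le C_0\delta\}.
\]
A pair $(\ell,z)$ with $z\in Y(\ell)$ is an \emph{incidence}. We write $L(z)=\{\ell\in L:z\in Y(\ell)\}$, and $Y(H)=\bigcup_{\ell\in H}Y(\ell)$ for $H\subset L$.

The configuration is \emph{$(N,\gamma)$-spread} if each $Y(\ell)$ has at least $N>0$ points, of which at most $\delta^\gamma N$ lie in any time interval of length $1/K$. This is a two-ends condition. We then put $\lambda=N\delta$, so that $\lambda\lesssim1$.

\begin{theorem}\label{inc}
Every $(N,\gamma)$-spread configuration in $\R^4$ satisfies
\[
N|L|\lessapprox(\lambda\delta)^{-27/28}\,|Y(L)|.
\]
\end{theorem}

Call a subset of $Y(\ell)$ \emph{large} if it has at least $\delta^{\gamma/2}N$ points. If we keep some of the lines, and a large subset of $Y(\ell)$ on each, the result is $(\delta^{\gamma/2}N,\gamma/2)$-spread. Since $\delta^{\gamma/2}\ge1/K$ and $\gamma$ is arbitrary, our $\lessapprox$ estimates for spread configurations apply to it with the original $N$ and $\lambda$.

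\begin{quoted}[{Wang--Wu \cite[Theorem 2.1]{WW}; see \cite{OWY} for a simpler proof}]\label{A}
Every $(N,\gamma)$-spread configuration in $\R^2$ satisfies $|Y(L)|\gtrapprox\lambda^{1/2}N|L|$.
\end{quoted}

\begin{quoted}[{Guth--Zahl \cite{GZ} with \cite{KR}; see \cite[Theorem 1.3]{Z}}]\label{B}
Every configuration in $\R^4$ satisfies
\[
\delta^4\sum_z\Big(\sum_{\ell_1,\ell_2,\ell_3\in L(z)}
|(v_{\ell_2}-v_{\ell_1})\times(v_{\ell_3}-v_{\ell_1})|^{12/13}\Big)^{13/27}
\lessapprox\delta^{-1/3}(\delta^3|L|)^{4/3}.
\]
\end{quoted}

The originals are stated for tubes. To obtain these forms, shrink $\R^n$ by a constant factor and thicken points to balls. The loss in Theorem \ref{A} is $\delta^{\varepsilon+\varepsilon_1/2}$ for an $(\varepsilon_1,\varepsilon_2)$-two-ends shading, and we take $(\varepsilon,\varepsilon_1,\varepsilon_2)=(\eta/2,\eta,\gamma)$. In Theorem \ref{B} we used $|(v_1,1)\wedge(v_2,1)\wedge(v_3,1)|\ge|(v_2-v_1)\times(v_3-v_1)|$.

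\section{Proof of the incidence theorem}

In this section configurations are in $\R^4$ unless stated otherwise. The first lemma gives the hairbrush when $\dim V=3$ and the planebrush when $\dim V=2$.

\begin{lemma}[Sorting]\label{sort}
Let $(L,Y)$ be a configuration, $\ell_0$ a line, $\rho\ge\delta$, and $\pi$ the orthogonal projection onto a nonzero subspace $V\subset\R^3$. Suppose that each $\ell\in L$ has a time $t_\ell\in[0,1]$ with $|\pi(\ell(t_\ell)-\ell_0(t_\ell))|\lesssim\rho$. Put
\[
w_\ell=\pi(v_\ell-v_{\ell_0}),\qquad
Y^\circ(\ell)=\{(x,t)\in Y(\ell):|t-t_\ell|\ge1/K\}.
\]
Then there are a partition of $L$ into classes $L_i$ and unit vectors $e_i\in V$ such that
\[
\dist(w_\ell,\R e_i)\le2\rho\quad(\ell\in L_i),
\qquad\text{and}\qquad
\sum_i|Y^\circ(L_i)|\lessapprox|Y(L)|.
\]
\end{lemma}

\begin{proof}
The lines with $|w_\ell|<\rho$ form one class. For each integer $k\ge0$ fix a maximal $2^{-k}$-separated set of unit vectors in $V$. If $2^k\rho\le|w_\ell|<2^{k+1}\rho$, choose $e$ in this set within $2^{-k}$ of $w_\ell/|w_\ell|$, and put $\ell$ in the class $(k,e)$. Then $|w_\ell-|w_\ell|e|\le2\rho$. Only $O(\log(1/\delta))$ values of $k$ occur.

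Fix $z=(x,t)$ and put $u=\pi(x-\ell_0(t))$. If $z\in Y^\circ(\ell)$ with $\ell$ in the class $(k,e)$, then
\[
u=(t-t_\ell)w_\ell+O(\rho)=(t-t_\ell)|w_\ell|\,e+O(\rho),
\qquad |t-t_\ell|\,|w_\ell|\ge2^k\rho/K .
\]
So $e$ lies within $O(K2^{-k})$ of $\R u$, which leaves $O(K^2)$ choices of $e$ for each $k$. Hence $z$ lies in $O(K^2\log(1/\delta))$ of the sets $Y^\circ(L_i)$.
\end{proof}

The next lemma finds the typical angle $s$ at which lines meet, by the usual two-ends maximisation. On a first reading one may take $s=1$.

\begin{lemma}\label{angle}
Let $(L,Y)$ be $(N,\gamma)$-spread, and suppose that $\mu:=N|L|/|Y(L)|\ge K$. Then there are $s\in[\delta,1]$ and a configuration $(L',Y')$, with $L'\subset L$ and $Y'(\ell)\subset Y(\ell)$, such that:
\begin{enumerate}
\item[(i)] the slopes of $L'$ lie in a cube of side $s$, so that $|L'|\lesssim(s/\delta)^3$;
\item[(ii)] the number $I$ of incidences of $(L',Y')$ is at least $\delta^{\gamma/4}N|L'|$;
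\item[(iii)] for each $z\in Y'(L')$, the set $L'(z)=\{\ell\in L':z\in Y'(\ell)\}$ has at least $\delta^{\gamma/4}\mu$ lines, and at most half of them have slopes in any one ball of radius $cs$. Here $c=c(\gamma)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the points with $|L(z)|<\mu/2$. At least $N|L|/2$ incidences remain. For each remaining $z$ choose, among the dyadic cubes $q\subset\R^3$ with side in $[\delta,1]$, a cube $q(z)$ that maximises
\[
(\operatorname{side}q)^{-\gamma/5}\,|\{\ell\in L(z):v_\ell\in q\}|.
\]
Keep only the incidences with $v_\ell\in q(z)$. Comparison with the unit cubes shows that this keeps a fraction $\gtrsim\delta^{\gamma/5}$ of the incidences at $z$. So for some $s$, at least $\delta^{\gamma/4}N|L|$ kept incidences have $q(z)$ of side $s$. The dyadic cubes of side $s$ partition $L$ by slope. For one such cube $q$, therefore, $L'=\{\ell:v_\ell\in q\}$ and $Y'(\ell)=\{z\in Y(\ell):q(z)=q\}$ satisfy (i), (ii) and the first part of (iii).

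Fix a dyadic $c$ with $27c^{\gamma/5}\le1/2$. Since $(s/\delta)^3\gtrsim\delta^{\gamma/4}K\ge K^{3/4}$, we have $cs\ge\delta$. A ball of radius $cs$ meets at most $27$ dyadic cubes of side $cs$. By maximality, each contains at most $c^{\gamma/5}|L'(z)|$ slopes of $L'(z)$.
\end{proof}

From now on put
\[
W=\lambda^{-3/4}\delta^{-1}.
\]

\begin{lemma}[Hairbrush count]\label{hair}
In the situation of Lemma \ref{angle}, mark any set of at least $I/4$ incidences of $(L',Y')$. Let $P(z)$ be the set of $\ell\in L'$ such that $Y'(\ell)\cap Y'(\ell')\ne\emptyset$ for some marked incidence $(\ell',z)$. Then for some $z$,
\[
|P(z)|\gtrapprox s\,(\mu/W)^2\,\delta^{-3}.
\]
\end{lemma}

\begin{proof}
Let $X'=Y'(L')$, and let $Z(\ell')$ be the set of $z$ such that $(\ell',z)$ is marked. Call $\ell'$ \emph{long} if $|Z(\ell')|\ge\frac18\delta^{\gamma/4}N$. By (ii), the long lines carry at least $I/8$ incidences. For $\ell\in L'$ let $H(\ell)$ be the set of long lines $\ell'$ with $Y'(\ell)\cap Y'(\ell')\neq\emptyset$.

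Count the triples $(\ell',y,\ell)$ with $\ell'$ long, $y\in Y'(\ell)\cap Y'(\ell')$ and $|v_\ell-v_{\ell'}|\ge cs$. By (iii) their number is $\gtrapprox\mu I\gtrapprox\mu^2|X'|$. Two lines whose slopes differ by at least $cs$ share $O(1/s)$ points. Hence
\begin{equation}\label{pairs}
\sum_{\ell\in L'}|H(\ell)|\gtrapprox s\mu^2|X'|.
\end{equation}

We claim that for each $\ell\in L'$,
\begin{equation}\label{brush}
|Z(H(\ell))|\gtrapprox\lambda^{1/2}N|H(\ell)|.
\end{equation}
Apply Lemma \ref{sort} to $(H(\ell),Z)$ with $\ell_0=\ell$, $V=\R^3$ and $\rho=\delta$. Passing from $Z(\ell')$ to $Z^\circ(\ell')$ removes at most $2\delta^\gamma N$ points. Map a class $H_i$ to the plane by $(x,t)\mapsto(e_i\cdot x,t)$, and round the images of the points to $\delta\Z^2$. The slopes of $H_i$ lie within $2\delta$ of $v_\ell+\R e_i$. So each interval of length $\delta$ contains $O(1)$ of the image slopes $e_i\cdot v_{\ell'}$, counted with multiplicity, and $\gtrsim|H_i|$ of them are $\delta$-separated. The map preserves time, so it is $O(1)$-to-one on each $Z^\circ(\ell')$. We thus obtain a $(\delta^{\gamma/2}N,\gamma/2)$-spread planar configuration, with $C_0+1$ in place of $C_0$. Theorem \ref{A} gives $|Z^\circ(H_i)|\gtrapprox\lambda^{1/2}N|H_i|$, and summing over $i$ proves \eqref{brush}.

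If $z\in Z(H(\ell))$, then $\ell\in P(z)$. So \eqref{pairs} and \eqref{brush} give
\[
\sum_{z\in X'}|P(z)|\gtrapprox s\mu^2\lambda^{1/2}N\,|X'|=s(\mu/W)^2\delta^{-3}|X'|.\qedhere
\]
\end{proof}

\begin{corollary}\label{slab}
Let $(L,Y)$ be $(N,\gamma)$-spread and let $r,\rho\ge\delta$. Suppose that the slopes lie in a cube of side $r$ and within $2\rho$ of an affine plane in $\R^3$. Then $N|L|\lessapprox(r\rho)^{1/2}W\,|Y(L)|$.
\end{corollary}

\begin{proof}
Since $(r\rho)^{1/2}W\gtrsim1$, we may assume that $\mu=N|L|/|Y(L)|\ge K$. Apply Lemmas \ref{angle} and \ref{hair}, marking every incidence. Counting slopes gives
\[
s(\mu/W)^2\delta^{-3}\lessapprox|L'|\lesssim\min(r,s)^2\rho\,\delta^{-3}\le sr\rho\,\delta^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{inc}]
We may assume that $\mu=N|L|/|Y(L)|\ge\delta^{-27/28}$. Apply Lemma \ref{angle}, and put
\[
\sigma=\lambda^{-9/7}\delta^{3/14},\qquad\rho=\sigma s .
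\]
By (i) and (iii), $(s/\delta)^3\gtrsim\delta^{\gamma/4}\mu\ge\delta^{-3/4}$. So $s\gtrsim\delta^{3/4}$ and $\rho\gtrsim\delta^{27/28}$; in particular $\rho\ge\delta$. Call $z\in Y'(L')$ \emph{flat} if at least half of the lines in $L'(z)$ have slopes within $\rho$ of some affine line $\Gamma_z\subset\R^3$.

\smallskip
\emph{Case 1: the non-flat points carry at least $I/2$ incidences.}
At a non-flat point $z$, choose $\ell_1\in L'(z)$ freely. Next choose $\ell_2$ with $|v_{\ell_2}-v_{\ell_1}|\ge cs$. Then choose $\ell_3$ with slope at distance more than $\rho$ from the line through $v_{\ell_1}$ and $v_{\ell_2}$. This gives at least $|L'(z)|^3/4$ triples whose cross product has length at least $cs\rho$. By (ii) and (iii), the left side in Theorem \ref{B} for $(L',Y')$ is therefore
\[
\gtrsim\delta^4(s\rho)^{4/9}\sum_{z\text{ non-flat}}|L'(z)|^{13/9}
\gtrapprox\delta^4(\mu s\rho)^{4/9}I
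\gtrapprox(\mu s^2\sigma)^{4/9}\lambda\,\delta^3|L'|.
\]
By (i), the right side is $\lesssim\delta^{-1/3}s\,\delta^3|L'|$. Hence
\[
\mu\lessapprox s^{1/4}\sigma^{-1}\lambda^{-9/4}\delta^{-3/4}\le(\lambda\delta)^{-27/28}.
\]

\emph{Case 2: the flat points carry at least $I/2$ incidences.}
Mark an incidence $(\ell',z)$ of $(L',Y')$ if $z$ is flat and $\dist(v_{\ell'},\Gamma_z)\le\rho$. Let $z$ be the point given by Lemma \ref{hair}. Let $\ell_0$ be a line marked at $z$, let $e$ be the direction of $\Gamma_z$, and let $\pi$ be the projection onto $V=e^\perp$.

Every line $\ell'$ marked at $z$ passes within $O(\delta)$ of $z$ and has $|\pi(v_{\ell'}-v_{\ell_0})|\le2\rho$. So $|\pi(\ell'(t)-\ell_0(t))|\lesssim\rho$ for all $t\in[0,1]$. Every $\ell\in P(z)$ is within $O(\delta)$ of such a line at some time $t_\ell$. Thus Lemma \ref{sort} applies to $(P(z),Y)$, with the original sets $Y(\ell)$.

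The sets $Y^\circ(\ell)$ are large. The slopes of a class $P_i$ lie in a cube of side $s$ and within $2\rho$ of the plane $v_{\ell_0}+\operatorname{span}(e,e_i)$. Apply Corollary \ref{slab} to each $(P_i,Y^\circ)$ and sum:
\[
N|P(z)|\lessapprox(s\rho)^{1/2}W\sum_i|Y^\circ(P_i)|
\lessapprox s\sigma^{1/2}W\,|Y(L)|
\lesssim s\sigma^{1/2}(W/\mu)\,N\delta^{-3}.
\]
The last step uses $|L|\lesssim\delta^{-3}$. Comparing with Lemma \ref{hair} gives $(\mu/W)^3\lessapprox\sigma^{1/2}$, that is,
\[
\mu\lessapprox\sigma^{1/6}W=(\lambda\delta)^{-27/28}.\qedhere
\]
\end{proof}

\section{From incidences to restriction}\label{fourier}

In this section
\[
\beta=\tfrac{56}{141},\qquad p=2+2\beta,\qquad\gamma=\eta^2 .
\]
Extend $\psi$ to a $C^2$ function on $\R^3$. On a ball slightly larger than $B^3$ its Hessian is still positive definite, so $\nabla\psi$ is bi-Lipschitz there.

Let $R$ be a large power of $4$, and let $\delta$ be the power of $2$ in $[R^{\eta-1/2},2R^{\eta-1/2})$. Then $R^\eta\lessapprox1$. The letter $\theta$ denotes a dyadic cube of side $R^{-1/2}$ that meets $\{|\xi|\le1+R^{-1/2}\}$, and $\xi_\theta$ is its centre. For $T=(\theta,k)$ with $k\in\Z^3$, put
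\[
\ell_T(t)=R^{1/2}k-t\nabla\psi(\xi_\theta).
\]
We also write $T$ for the tube $\{(x,t):|x-\ell_T(t)|\le\delta R\}$. The dyadic cubes of side $\delta R$ in $\Omega=[0,R)^4$ are called \emph{cells}.

\begin{quoted}[{Refined decoupling \cite[Theorem 4.2]{GIOW}; also observed by Du and Zhang}]\label{C}
Let $\bS$ be a finite set of tubes. For $T=(\theta,k)\in\bS$, let $\widehat{g_T}$ be supported in $\{(\xi,\omega):\xi\in3\theta,\ |\omega-\psi(\xi)|\lesssim1/R\}$, and let $|g_T(x,t)|\lesssim_j(1+R^{-1/2}|x-\ell_T(t)|)^{-j}$ for every $j$. If $U$ is a union of cells, each meeting at most $M$ tubes of $\bS$, where $M\ge1$, then
\[
\int_U\Big|\sum_{T\in\bS}g_T\Big|^{10/3}\lessapprox M^{2/3}R^{5/2}|\bS|.
\]
\end{quoted}

\begin{quoted}[{$\varepsilon$-removal; Tao \cite[Theorem 1.2]{T}, see also \cite[Theorem 5.3]{K}, \cite[\S4]{WW}}]\label{D}
If $\|Ef\|_{L^p(B_R)}\le C_\varepsilon R^\varepsilon\|f\|_p$ for all $\varepsilon>0$, $R\ge1$ and $f$, then $E$ is bounded from $L^q(B^3)$ to $L^q(\R^4)$ for every $q>p$.
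\end{quoted}

Theorem \ref{C} is stated in \cite{GIOW} for $C^2$ surfaces; the factor $R^{5/2}$ bounds the integral of $|g_T|^{10/3}$ over a time interval of length $O(R)$. Curvature enters Theorem \ref{D} only through power decay of $E1$. For our $C^2$ phase, van der Corput's lemma gives $|E1(z)|\lesssim|z|^{-1/2}$.

\subsection*{The quantity to be estimated}
Let $F\in L^2(\R^4)$ have Fourier support in
\[
\mathcal N_R=\{(\xi,\omega):|\xi|\le1+R^{-1/2},\ |\omega-\psi(\xi)|\le1/R\}.
\]
Define $F_\theta$ by $\widehat{F_\theta}=1_{\theta\times\R}\widehat F$. Let $D(R)$ be the least constant such that
\[
\int_\Omega|F|^p\le D(R)\,[F]_R,\qquad\text{where}\quad[F]_R=R^{\beta/2-1}\sum_\theta\|F_\theta\|_2^p,
\]
for all such $F$. The same inequality then holds on every translate of $\Omega$. We shall prove that
\begin{equation}\label{goal}
D(R)\le C_\varepsilon R^\varepsilon\qquad\text{for every }\varepsilon>0.
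\end{equation}

This implies Theorem \ref{main}. Indeed, fix a Schwartz function $\phi$ with $|\phi|\ge1$ on $[-1,1]$ and $\widehat\phi$ supported in $[-\frac12,\frac12]$, and take $F=\phi(t/R)Ef$. By Plancherel and H\"older,
\[
\|F_\theta\|_2^p\lesssim R^{1+\beta}\|f1_\theta\|_2^p\le R^{1-\beta/2}\|f1_\theta\|_p^p .
\]
So $[F]_R\lesssim\|f\|_p^p$, and Theorem \ref{D} applies.

To prove \eqref{goal}, normalise $\|F\|_2=1$. Then $[F]_R\gtrsim R^{-2}$ and $\|F\|_\infty\lesssim1$. In particular $D(R)\lesssim R^6$.

\subsection*{Wave packets}
Fix a real Schwartz function $\chi$ on $\R^3$ with $\int\chi^2=1$ and $\widehat\chi$ supported in $\{|\xi|<1/2\}$. By Poisson summation, $\sum_{k\in\Z^3}\chi(\cdot-k)^2=1$. For $T=(\theta,k)$ put
\[
\chi_T(x,t)=\chi\big(R^{-1/2}(x-\ell_T(t))\big),\qquad F_T=F_\theta\chi_T^2,\qquad a_T=\|F_\theta\chi_T\|_2,
\]
and write $F_\bS=\sum_{T\in\bS}F_T$. Then $F=\sum_TF_T$, and the following hold.
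\begin{enumerate}
\item[(W1)] By Taylor's formula, $\widehat{F_T}$ is supported where $\xi\in3\theta$, $|\xi|\le1+2R^{-1/2}$ and $|\omega-\psi(\xi)|\lesssim1/R$. The same is true of $\widehat{F_\theta\chi_T}$.
\item[(W2)] For fixed $\theta$, $\sum_ka_T^2=\|F_\theta\|_2^2$. If all tubes of $\bS$ have the same $\theta$, then $\|F_\bS\|_2^2\le\sum_{T\in\bS}a_T^2$, because $\sum_{T\in\bS}\chi_T^2\le1$.
\item[(W3)] $|F_T|\lesssim R^{-5/4}a_T|\chi_T|$, by Bernstein's inequality for $F_\theta\chi_T$.
\end{enumerate}

Discard the tubes that miss $\Omega$ or have $a_T<R^{-100}$. By (W3) this changes $F$ by $O(R^{-50})$ on $\Omega$, which is negligible. Split the remaining $O(R^3)$ tubes into $O(\log^2R)$ families, in each of which $a_T\sim a$ and every $\theta$ that occurs does so $\sim m$ times, for some $a$ and $m$. Fix one such family $\T$. By (W2),
\begin{equation}\label{norm}
\Lambda|\T|\lesssim[F]_R,\qquad\text{where}\quad\Lambda=R^{\beta/2-1}m^\beta a^p .
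\end{equation}
On any cell, the tubes of $\T$ that miss the cell contribute $O(R^{-100}a)$ in total. This error is absorbed by every bound below, and we ignore it.

Let $r$ be the power of $4$ in $[R/K,4R/K)$. The dyadic cubes of side $r$ in $\Omega$ are called \emph{blocks}. There are $\sim K^4$ blocks, and each is a union of cells.

\begin{lemma}\label{two}
Let $\bS\subset\T$.
\begin{enumerate}
\item[(a)] For every block $J$, $\int_J|F_\bS|^p\lesssim D(r)\Lambda|\bS|$.
\item[(b)] Let $U$ be a union of cells and $1\le n\lesssim1/\delta$. Suppose that each tube of $\bS$ meets at most $2n$ cells of $U$, and that each cell of $U$ meets $\lessapprox m(n\delta^2)^{-27/28}$ tubes of $\bS$. Then $\int_U|F_\bS|^p\lessapprox\Lambda|\bS|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t_J$ be the time of the centre of $J$. By (W1), $G=\phi((t-t_J)/r)F_\bS$ has Fourier support in $\mathcal N_r$. For a dyadic cube $\tau$ of side $r^{-1/2}$, let $n_\tau$ count the tubes of $\bS$ with $3\theta\cap\tau\ne\emptyset$. For each $\xi$, (W1) confines $\omega$ to an interval of length $O(1/R)$. So Cauchy--Schwarz in $\omega$, Plancherel and (W2) give
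\[
\|G_\tau\|_2^2\lesssim r\sup_t\|(F_\bS)_\tau(\cdot,t)\|_2^2
\lesssim\frac rR\|(F_\bS)_\tau\|_2^2\lesssim\frac rR\,a^2n_\tau .
\]
Also $n_\tau\lesssim m(R/r)^{3/2}$ and $\sum_\tau n_\tau\lesssim|\bS|$. Hence
\[
[G]_r\lesssim r^{\beta/2-1}(r/R)^{1+\beta}a^p\,m^\beta(R/r)^{3\beta/2}|\bS|=\Lambda|\bS|.
\]
Since $|F_\bS|\le|G|$ on $J$, this proves (a).

(b) On a cell $Q$, keep only the tubes that meet $Q$, and multiply by a bump adapted to $Q$ with Fourier support in a ball of radius $R^{-1/2}$. The terms with different $\theta$ have boundedly overlapping Fourier supports. By (W3), the packets with a given $\theta$ sum to $O(R^{-5/4}a)$. So
\[
\int_Q|F_\bS|^2\lesssim(\delta R)^4R^{-5/2}a^2\,|\{T\in\bS:T\cap Q\ne\emptyset\}|,
\]
and $(\delta R)^4R^{-5/2}\lessapprox\delta$. Put $M=m(n\delta^2)^{-27/28}$. Summing over $Q$ gives the first bound below, and Theorem \ref{C} with $g_T=R^{5/4}a^{-1}F_T$ gives the second:
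\[
\int_U|F_\bS|^2\lessapprox n\delta\,a^2|\bS|,\qquad
\int_U|F_\bS|^{10/3}\lessapprox(MR^{-5/2})^{2/3}a^{10/3}|\bS|.
\]
H\"older's inequality with weights $1-\frac{3\beta}2$ and $\frac{3\beta}2$ yields
\[
\int_U|F_\bS|^p\lessapprox(n\delta)^{1-\frac{3\beta}2}(MR^{-5/2})^\beta a^p|\bS|
=(n\delta)^{\frac3{141}}\,\delta^{-\frac{54}{141}}R^{-\frac{140}{141}}\,m^\beta a^p|\bS|.
\]
This is $\lesssim\Lambda|\bS|$, because $n\delta\lesssim1$, $\delta\ge R^{-1/2}$ and $\beta/2-1=-\frac{113}{141}$.
\end{proof}

\begin{lemma}\label{half}
Every set $\cX$ of cells has a subset, containing at least half of its cells, whose union $U$ satisfies
\[
\int_U|F_\T|^p\lesssim\big(K^{2\eta}D(r)+K^C\big)\Lambda|\T|,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\nu(T,J)$ count the cells of $\cX$ that lie in the block $J$ and meet $T$. Put $A=\lceil\delta^{-2\gamma}\rceil\sim K^{2\eta}$. For each $T$, call \emph{heavy} the $A$ blocks with the largest $\nu(T,J)$, breaking ties arbitrarily. Let $\mathbb H_J$ be the set of tubes for which $J$ is heavy. For $n=1,2,4,\dots$, let $\bS_{J,n}$ be the set of the other tubes with $n\le\nu(T,J)<2n$. Only $n\lesssim1/\delta$ occur. On the cells of $\cX$ in $J$ we have, up to the ignored error,
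\[
F_\T=F_{\mathbb H_J}+\sum_nF_{\bS_{J,n}} .
\]
Since $\sum_J|\mathbb H_J|=A|\T|$, Lemma \ref{two}(a) gives $\sum_J\int_J|F_{\mathbb H_J}|^p\lesssim AD(r)\Lambda|\T|$.

Now fix $J$ and $n$, and let $T\in\bS_{J,n}$. Each of the $A$ heavy blocks of $T$ contains at least $n$ cells of $\cX$ that meet $T$. Select exactly $n$ from each. Rescale by $1/R$, so that $\ell_T$ becomes a line in the sense of Section 2, and let $Y(T)\subset\delta\Z^4$ consist of the lowest corners of the selected cells. In a time interval of length $R/K$ the tube meets $O(1)$ blocks. So $Y(T)$ has $An$ points, of which at most $O(n)\le\delta^\gamma An$ lie in any time interval of length $1/K$.

Since $\nabla\psi$ is bi-Lipschitz, a $\delta$-ball contains the slopes of $\lessapprox m$ tubes. Hence $\gtrapprox|\bS_{J,n}|/m$ tubes of $\bS_{J,n}$ have $\delta$-separated slopes. They form an $(An,\gamma)$-spread configuration with at most $|\cX|$ points. Theorem \ref{inc} gives
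\[
n\,|\bS_{J,n}|\lessapprox m(n\delta^2)^{-27/28}\,|\cX|.
\]
There are at most $2n|\bS_{J,n}|$ pairs consisting of a tube of $\bS_{J,n}$ and a cell of $\cX$ in $J$ that it meets. By Markov's inequality we may therefore delete at most $K^{-5}|\cX|$ cells so that each remaining cell in $J$ meets $\lessapprox m(n\delta^2)^{-27/28}$ tubes of $\bS_{J,n}$.

Do this for all $O(K^4\log R)$ pairs $(J,n)$. At least half of $\cX$ survives; let $U$ be the union of the surviving cells. Lemma \ref{two}(b) gives $\int_{U\cap J}|F_{\bS_{J,n}}|^p\lessapprox\Lambda|\T|$. The triangle inequality in $n$ and summation over $J$ finish the proof.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Apply Lemma \ref{half} to the set of all cells, then to the cells left over, and so on. After $O(\log R)$ steps $\Omega$ is exhausted. Using \eqref{norm} and summing over the $O(\log^2R)$ families $\T$, we obtain
\[
D(R)\lesssim(\log R)^7\big(K^{2\eta}D(r)+K^C\big).
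\]
Put $\alpha=\eta(\frac12-\eta)$, so that $K\sim R^\alpha$ and $r\sim R^{1-\alpha}$. The number
\[
\kappa=\limsup_{R\to\infty}\frac{\log D(R)}{\log R}\le6
\]
does not depend on $\eta$, and it satisfies $\kappa\le\max\{2\eta\alpha+(1-\alpha)\kappa,\ C\alpha\}$. Hence $\kappa\le\max\{2,C\}\,\eta$. Letting $\eta\to0$ gives $\kappa\le0$. This proves \eqref{goal}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
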